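# Private Retrieval Without Algebra: What Generic Trapdoors Can and Cannot Compress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-server private information retrieval (PIR) lets a client read one bit of an $N$-bit database without revealing which. From general trapdoor permutations, the best known protocol (Kushilevitz and Ostrovsky, 2000) downloads $N-o(N)$ bits. We show that in the random oracle model, *any* trapdoor permutation yields PIR with communication $\mathrm{poly}(n)\cdot\log^2N$, where $n$ is the security parameter. So does any injective trapdoor function that lengthens its input by $O(\log n)$ bits. In contrast, trapdoor functions that lengthen their input by $\omega(\log n)$ bits, public-key encryption, and oblivious transfer cannot be used as black boxes to save *even one bit* of download. This holds for any number of rounds, even with a random oracle.

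> *"Where does a wise man hide a leaf?" ... "In the forest."*
>
> G. K. Chesterton, *The Sign of the Broken Sword*

## 1 Introduction

Much of cryptography can be built from generic ingredients. Any trapdoor permutation gives public-key encryption, oblivious transfer, and secure computation, whatever mathematical problem lies behind it. Generic ingredients have been far less successful at making secure protocols *short*.

The basic test case is private information retrieval (Chor et al., 1995). A server holds an $N$-bit database, and a client wishes to read one bit without the server learning which. The client can always download everything. Protocols that do much better are known under assumptions such as quadratic residuosity, Diffie–Hellman, and learning with errors, and they use the algebra that these assumptions supply.

Kushilevitz and Ostrovsky (2000) showed that a general trapdoor permutation on $n$-bit strings achieves something: for any constant $a$, the download can be reduced to $N-aN/n$. In the same year, Di Crescenzo et al. (2000) showed that nontrivial PIR implies oblivious transfer. Two questions have remained since:

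1. Can general trapdoor permutations give PIR with sublinear, or even polylogarithmic, communication?
2. Conversely to Di Crescenzo et al., does oblivious transfer, or public-key encryption, give any nontrivial PIR?

We answer the first question **affirmatively in the random oracle model**, and the second **negatively for black-box constructions**. Both answers turn on the *stretch* of a trapdoor function, the number of bits by which its output is longer than its input. A permutation has stretch zero.

When the stretch is $O(\log n)$, we give a protocol in which the server sends $(n-1)\lceil\log_{n-1}N\rceil$ bits and the client sends $\mathrm{poly}(n)\cdot\log^2N$ bits. For every polynomial database size, the number of rounds is constant. A variant is private even against a server that deviates from the protocol. The client obtains these savings by placing her trapdoors inside a garbled circuit. The server runs this circuit on a hash tree of the database, and cannot tell which leaf it reads.

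When the stretch is $\omega(\log n)$, we show that a black-box construction must have the server send all $N$ bits. The bound is exact. It allows any number of rounds, any polynomial amount of upload, and any polynomial relation between the database size and the security parameter. It applies even if privacy is required only against a server that follows the protocol.

Each result has a limitation. Our protocol needs the random oracle, and the first question remains open in the plain model. Our lower bound concerns black-box constructions, whereas our protocol garbles the code of the trapdoor function. The two results meet at the same threshold, but they are not statements about one class of techniques.

### 1.1 Related Literature

Single-server PIR begins with Kushilevitz and Ostrovsky (1997), and polylogarithmic communication with Cachin et al. (1999). Closest to our protocol are two papers. The first is Kushilevitz and Ostrovsky (2000). There, as here, the server applies the two-to-one hash of Naor and Yung (1989), and the client uses her trapdoor to find both preimages. In their protocol the client does so in the clear, and so needs nearly $n$ bits from the server for each $n$-bit block.

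The second is Boyle et al. (2022), who obtain polylogarithmic PIR from the computational Diffie–Hellman assumption, building on Alamati et al. (2021). We follow their outline: evaluate one garbled program along every path of a hash tree, and recurse on the results. Garbled walks down a hash tree go back to Cho et al. (2017) and Döttling and Garg (2017), and garbled circuits that look uniformly random to Brakerski et al. (2018). This line of work relies on an algebraic hash function that supports encryption to a digest. Our contribution is to replace that primitive by garbled trapdoor inversion. Bitansky and Mazor (2026) use garbling to obtain PIR from one-way functions in a different model, where the database is first encoded under a secret key of the client.

On the negative side, Haitner et al. (2008, 2015) prove an $\Omega(N)$ download bound for black-box constructions from trapdoor permutations. Their bound assumes linear security-parameter expansion, so it does not cover databases much longer than the inputs of the permutation. Dujmovic and Hajiabadi (2024) show that PIR needs linearly many public-key operations, and Hoover et al. (2026a) prove related bounds with preprocessing. Neither rules out PIR that makes many such operations. Hoover et al. (2026b) prove an $\Omega(N)$ bound given a random oracle and correlated randomness, but no trapdoors.

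Our lower bound uses the heavy-query method of Impagliazzo and Rudich (1989) and Barak and Mahmoody (2009), an oracle in the style of Gertner et al. (2000), and a counting argument in the spirit of Gennaro and Trevisan (2000). Its last step, comparing an eavesdropper's predictions with the true database, is also the last step of Hoover et al. (2026b). With trapdoors available, an eavesdropper cannot learn the client's output unaided. We let ours question the server, and show that the answers add essentially no information about the database.

## 2 Illustrative Examples

This section conveys the ideas informally. The proofs in the appendices do not rely on it.

### 2.1 Illustrative Example 1: An Input That Is Never Sent

The client chooses a trapdoor permutation $F$, and the server holds $u\in\{0,1\}^n$. Call the last bit of $F(u)$ its *tag*. The server sends only the other $n-1$ bits, shifted by a random offset that depends on the tag. Call this string the *digest*.

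With her trapdoor, the client computes the two inputs $u^0,u^1$ that have this digest. She picks random keys $L_0,L_1$ and sends $u^0\oplus L_0$ and $u^1\oplus L_1$. The server recovers the key that matches its tag, and finding the other key would mean inverting $F$. The server has thus obtained a garbled-circuit key for a bit that it never sent.

### 2.2 Illustrative Example 2: Many Such Inputs

The server can append a new data bit to the digest and hash again with a fresh permutation, as often as it likes. It then sends only the final digest. The client cannot unwind this chain, because the number of candidates doubles at each step.

A garbled circuit that contains her trapdoors can unwind it. The circuit computes the last two candidates and outputs the two masked keys. The server unmasks one, and uses it to feed the tag back into the circuit. The circuit now knows the previous digest, and repeats.

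This is circular: the keys are protected by one-wayness, while the trapdoors are protected by the keys. We use the random oracle to break the cycle, as in the study of key-dependent messages (Black et al., 2002). Until the server queries a key that it should not have, its view is independent of the trapdoors.

### 2.3 Illustrative Example 3: Never Revealing the Leaf

Now let the server hash the whole database in a tree, and let the circuit walk from the root to the block containing the client's index. The circuit outputs the desired bit under a one-time pad.

The server does not know the right path, so it evaluates the circuit along every path. The wrong paths yield garbage, which the server cannot tell from the masked bit. The results form a new database with one bit per block, and the parties repeat.

### 2.4 Illustrative Example 4: Why Stretch Matters

With stretch $w$, the circuit must try $2^{w+1}$ candidates, which is feasible only for $w=O(\log n)$. For larger $w$, consider a random injection. To invert a point that the server generated, the client must be told nearly all of its $n+w$ bits, and she gains only $n$ bits in return. An eavesdropper can therefore ask the server for the preimage of every point that she can guess, without learning more than the download has already paid for. She then knows as much about the database as the client does. By privacy, this must hold for every index.

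## 3 Preliminaries

### 3.1 Standard Definitions

**Trapdoor functions.** An *injective trapdoor function with stretch $w=w(n)$* consists of polynomial-time algorithms for key generation, evaluation, and inversion. Key generation on $1^n$ outputs a key $k$ and a trapdoor $t$. The key defines $F_k:\{0,1\}^n\to\{0,1\}^{n+w}$, and inversion with $t$ recovers every $u$ from $F_k(u)$. No polynomial-size circuit recovers a uniform $u$ from $(k,F_k(u))$ with nonnegligible probability. The case $w=0$ is a trapdoor permutation of $\{0,1\}^n$.

**Retrieval.** The server holds $x=(x_0,\dots,x_{N-1})$, where $N\ge2$ is polynomial in the security parameter. The client holds an index $i$ and should output $x_i$. Records are single bits unless stated otherwise. The order and lengths of messages are fixed in advance. The *download* is the number of bits that the server sends.

**Privacy.** An adversary chooses $x$ and two indices. The protocol is run with one of the two, and the adversary, given the server's view, guesses which. The protocol is *private* if every efficient adversary has negligible advantage. It is *maliciously private* if this holds even when the adversary plays the server.

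### 3.2 Oracles and Black-Box Constructions

In the *random oracle model*, all parties and adversaries can query a uniformly random function. By prefixing inputs, we may treat it as several independent functions. The trapdoor function used in our protocol is an ordinary algorithm that makes no oracle queries.

A *fully black-box construction* of PIR from a primitive is a pair of polynomial-time oracle machines, a protocol and a reduction. For every implementation of the primitive, the protocol errs with probability at most a fixed negligible function. For every implementation and every adversary, efficient or not, that violates privacy, the reduction breaks the implementation given oracle access to both. Security parameters are passed in unary.

## 4 A Framework for Shrinking a Database

Our protocol repeats one operation, which shortens the database by a factor of $m=n-1$.

### 4.1 Shrinking Schemes

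A *shrinking scheme* for length $N$ has four polynomial-time steps.

1. The client generates public keys $K$ together with trapdoors.
2. The server deterministically computes a string $d=\mathrm{Root}(K,x)\in\{0,1\}^m$, without using the oracle.
3. From $d$, her trapdoors, and her index $i$, the client computes a *program* $\Gamma$ and a secret bit $\rho$.
4. From $K$, $x$, and $\Gamma$, the server deterministically computes a database $x'$ of length $\lceil N/m\rceil$. This step is defined for every string $\Gamma$ of the right length.

### 4.2 Desiderata

We ask that the desired bit survive, that the messages be short, and that the program reveal nothing.

**Definition 4.1 (Faithful).** In every honest execution, $x'_{\lfloor i/m\rfloor}=x_i\oplus\rho$.

**Definition 4.2 (Succinct).** The lengths of $K$ and $\Gamma$ depend only on $n$ and $N$, and are at most a fixed polynomial in $n$ times $\log N$.

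**Definition 4.3 (Blind).** Let an efficient adversary choose $(x,i)$, and then receive freshly generated keys $K$. It also receives either the program $\Gamma$ computed from $\mathrm{Root}(K,x)$ and $i$, or a uniform string of the same length. Its advantage in distinguishing the two cases is negligible.

The order in the last definition matters: the database is fixed before the keys are drawn.

## 5 General Existence and Impossibility Theorems

**Theorem 5.1.** *Assume that there is a trapdoor permutation, or more generally an injective trapdoor function with stretch $O(\log n)$. Let $\ell=\lceil\log_{n-1}N\rceil$. In the random oracle model:*

1. *There is a perfectly correct, private PIR protocol with $2\ell$ messages, download at most $(n-1)\ell$, and total communication $\mathrm{poly}(n)\cdot\log^2N$.*
2. *There is a perfectly correct, maliciously private PIR protocol with $O(\ell)$ messages and total communication $\mathrm{poly}(n,\log N)$.*

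*The polynomials do not depend on $N$.*

**Theorem 5.2.** *There is no fully black-box construction of private PIR for $N$ records of $b$ bits with download at most $Nb-1$ from any of the following, even together with a random oracle:*

1. *injective trapdoor functions with any given stretch $w(n)=\omega(\log n)$;*
2. *public-key encryption;*
3. *oblivious transfer secure against honest-but-curious parties.*

Here $b$ is any polynomial in the security parameter. The case $N=2$ says that a black-box oblivious transfer of long strings cannot download less than the two strings combined.

In Appendix A we construct a shrinking scheme, and in Appendix B we derive Theorem 5.1 from it. Theorem 5.2 is proved in Appendix C.

## 6 Discussion

Polylogarithmic PIR has so far been tied to computing on encrypted data. In the random oracle model, Theorem 5.1 replaces that ability with a counting property: a noticeable fraction of all strings are valid outputs of the trapdoor function. Theorem 5.2 shows that black-box constructions fail once this fraction is negligible.

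Three questions remain. The first is whether the random oracle can be removed from Theorem 5.1. Part 1 uses it only to encrypt the rows of garbled gates, but those rows depend on the trapdoors that protect their keys, so the usual proof for garbling does not apply. The second is whether trapdoor permutations give sublinear PIR *without* garbling their code. The third is whether Theorem 5.2 extends to constructions that do garble the primitive.

## Appendix A: The Shrinking Scheme

**Theorem A.1.** *Given an injective trapdoor function with stretch $w=O(\log n)$, there is a faithful, succinct, and blind shrinking scheme in the random oracle model.*

*Proof.* Let $\Sigma=\{0,1\}^{w+1}$, a set of polynomial size. Let $H$ be a random oracle with $(n+1)$-bit outputs.

**Hashing one step.** A *step key* $\kappa$ consists of a key $k$ of the trapdoor function and independent uniform offsets $\Delta_\sigma\in\{0,1\}^m$, one for each $\sigma\in\Sigma$. For $u\in\{0,1\}^n$, write $F_k(u)=y\|\tau$ with $y\in\{0,1\}^m$ and $\tau\in\Sigma$. The *tag* of $u$ is $\tau$, and its *digest* is $h_\kappa(u)=y\oplus\Delta_\tau$. For $d\in\{0,1\}^m$ and $\sigma\in\Sigma$, let

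$$Y_\kappa(d,\sigma)=(d\oplus\Delta_\sigma)\,\|\,\sigma .$$

If this string is in the image of $F_k$, we call its preimage the *candidate* for $(d,\sigma)$. The trapdoor lets one compute the candidate, or detect by re-evaluation that there is none. Every $u$ is the candidate for its own digest and tag.

**Hashing the database.** Pad $x$ with zeros to $m2^D$ bits, for the least $D\ge1$ that suffices. Its $m$-bit blocks label the leaves of a complete binary tree. Each of the $D$ internal levels has $m$ independent step keys. If the children of a node have labels $a$ and $z=z_1\cdots z_m$, set $a_0=a$, and let $a_j$ be the digest of $a_{j-1}\|z_j$ under the $j$th key of that level. The node's label is $a_m$. The keys $K$ are all $T=mD$ step keys, and $\mathrm{Root}(K,x)$ is the root's label.

The *path* of a leaf is the list of the $T$ strings hashed at its ancestors. We list them in the reverse of the hashing order, as $u_1,\dots,u_T$, and number the keys $\kappa_1,\dots,\kappa_T$ accordingly. Observe that

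$$u_s\text{ depends only on the leaf, on }x\text{, and on }\kappa_{s+1},\dots,\kappa_T. \tag{1}$$

The *target path* is the path of leaf $\lfloor i/m\rfloor$.

Consider the following walk, which keeps a *current digest*, initially the root's label. In step $s$ it receives an $n$-bit string, makes its first $m$ bits the current digest, and stores its last bit. After every $m$ steps, it treats the current digest and the last $m$ stored bits, reversed, as the labels of a left and a right child. It keeps as the current digest the one that leads toward leaf $\lfloor i/m\rfloor$.

If the walk receives the target path, then the current digest before step $s$ is $h_{\kappa_s}(u_s)$. At the end, the current digest is the block containing $x_i$.

**Defining the circuit.** The client draws a uniform bit $\rho$, and independent uniform $L_{s,\sigma},R_{s,\sigma}\in\{0,1\}^n$ for all $s\le T$ and $\sigma\in\Sigma$. These values, together with $d$, $i$, $K$, and the trapdoors, are supplied to a circuit on *constant wires*. The circuit also has $T$ *tag wires*, which take values in $\Sigma$. For $s=1,\dots,T$, it does the following.

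1. For each $\sigma$, let $v_{s,\sigma}$ be the candidate for the current digest and $\sigma$ under $\kappa_s$. If there is none, let $v_{s,\sigma}=R_{s,\sigma}$.
2. Output $c_{s,\sigma}=v_{s,\sigma}\oplus L_{s,\sigma}$ for every $\sigma$.
3. Read the value $\tau$ of tag wire $s$, and perform step $s$ of the walk with $v_{s,\tau}$.

Finally, it outputs the XOR of $\rho$ with bit $i\bmod m$ of the current digest.

All wires other than tag wires are binary, and each gate has two inputs. Each output bit has its own wire. We order the gates so that all the $c_{s,\sigma}$ are output before any gate reads tag wire $s$. The circuit has size $T\cdot\mathrm{poly}(n)$, and its gates and wiring depend only on $n$ and $N$.

**Defining the program.** We use Yao's (1986) garbling with the permutation bits of Beaver et al. (1990). Each binary wire $e$ gets a uniform bit $\pi_e$ and uniform keys $W_{e,0},W_{e,1}\in\{0,1\}^n$. On this wire, *position* $p$ has key $W_{e,p}$ and stands for the value $p\oplus\pi_e$. On tag wire $s$, position $\sigma$ has key $L_{s,\sigma}$ and stands for the value $\sigma$.

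A gate with output wire $g$ has one *row* for each pair of input positions $p,p'$. If these positions have keys $W,W'$, the row is

$$H(g,p,p',W,W')\oplus(r\,\|\,W_{g,r}),$$

where $r$ is the position that stands for the gate's resulting value. The program $\Gamma$ consists of the position and key for the value of each constant wire, all rows, and the bit $\pi_e$ of each output wire.

**Defining the new database.** To *evaluate $\Gamma$ along a path* $u_1,\dots,u_T$, the server processes the gates in order. It holds one position and one key for each wire, and decrypts the corresponding row of each gate. On reaching tag wire $s$, it has already decoded the outputs $c_{s,\sigma}$. It takes as its position the tag $\tau_s$ of $u_s$, and as its key $c_{s,\tau_s}\oplus u_s$. This procedure is defined for every $\Gamma$. The bit $x'_j$ is the last output obtained along the path of leaf $j$.

**Faithful and succinct.** Along the target path, induction on $s$ gives $v_{s,\tau_s}=u_s$. The server therefore uses the correct key $L_{s,\tau_s}$, and the last output is $x_i\oplus\rho$. Succinctness follows from $T=O(n\log N)$.

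**Blind.** Fix an adversary that makes $Q$ oracle queries. From now on, $u_s$ and $\tau_s$ refer to the target path, and $d_s=h_{\kappa_s}(u_s)$. Call a position, and its key, *active* if evaluation along the target path uses it. Call a row active if both of its positions are.

In the *modified game*, every inactive row is replaced by a fresh uniform string. Distinct rows use distinct inputs to $H$. Sampling $H$ lazily, the real and modified games are therefore identical unless the adversary, at some point, queries the input of an inactive row. Call this event Bad. We show that the modified program is uniform, and that Bad is unlikely in the modified game.

Condition on $H$, the adversary's coins, $K$, and the trapdoors. This fixes $x$, $i$, and all candidates for the digests $d_s$. The following variables are then independent and uniform:

- (a) the active position $p_e$ and the active key of each binary wire;
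- (b) the outputs $c_{s,\sigma}$ along the target path, and the last output;
- (c) the inactive rows;
- (d) the inactive keys of binary wires, and each $L_{s,\sigma}$ for which $(d_s,\sigma)$ has no candidate.

Indeed, $p_e$ is the wire's value masked by $\pi_e$. The output $c_{s,\sigma}$ is masked by $L_{s,\sigma}$ if there is a candidate, and by $R_{s,\sigma}$ otherwise. The last output is masked by $\rho$.

Now list the pieces of $\Gamma$ in evaluation order. The piece for a constant wire is a variable from (a), and an inactive row is a variable from (c). The active row of a gate is a new variable from (a), XORed with a function of earlier variables. This holds also for gates that read tag wire $s$, because its active key is $c_{s,\tau_s}\oplus u_s$, and $c_{s,\tau_s}$ comes earlier. The bit $\pi_e$ of an output wire is a new bit from (b), XORed with $p_e$.

Hence $\Gamma$ is uniform and independent of (d). In particular, the adversary's view in the modified game is exactly its view when given a uniform string.

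If Bad occurs, then some query contains an inactive key in the place prescribed by its gate and positions. For the keys in (d), this has probability at most $2Q/2^n$. The remaining inactive keys are the $L_{s,\sigma}$ for which $\sigma\ne\tau_s$ and $(d_s,\sigma)$ has a candidate. A query containing such a key causes the event

$$E_{s,\sigma}:\quad \sigma\neq\tau_s,\text{ and some queried key }L\text{ satisfies }F_{k_s}(L\oplus c_{s,\sigma})=Y_{\kappa_s}(d_s,\sigma).$$

This event can be tested without trapdoors, since $c_{s,\sigma}$ is obtained by evaluating $\Gamma$ along the target path.

Consider the following inverter, given a key $k$ and the image $y^*$ of a uniform input. Let $\sigma$ be the last $w+1$ bits of $y^*$.

1. Obtain $(x,i)$ from the adversary, simulating $H$. Choose $s\le T$ uniformly and set $k_s=k$.
2. Sample the rest of $K$, except for the offset $\Delta_\sigma$ of $\kappa_s$. By (1), this determines $u_s$ and $\tau_s$. Give up if $\tau_s=\sigma$.
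3. Otherwise $d_s$ is determined too. Choose $\Delta_\sigma$ so that $Y_{\kappa_s}(d_s,\sigma)=y^*$.
4. Give the adversary $K$ and a uniform $\Gamma$. If $E_{s,\sigma}$ occurs, output the resulting preimage of $y^*$.

In the modified game, for $\sigma\ne\tau_s$ and given all other parts of $K$, the string $Y_{\kappa_s}(d_s,\sigma)$ takes each value ending in $\sigma$ with probability $2^{-(n-1)}$. The challenge $y^*$ takes each value in the image of $F_k$ with probability $2^{-n}$. Moreover, $E_{s,\sigma}$ can occur only when $Y_{\kappa_s}(d_s,\sigma)$ is in that image. The inverter's success probability $\eta$ therefore satisfies

$$\eta\ \ge\ \frac1{2T}\sum_{s,\sigma}\Pr[E_{s,\sigma}].$$

The adversary's advantage is at most $2T\eta+2Q/2^n$, which is negligible. ∎

## Appendix B: Proof of Theorem 5.1 Based on the Shrinking Scheme

**Defining the protocol.** There are $\ell-1$ stages, each with its own oracle and keys. The client's first message contains all the keys. Let $x^{(1)}=x$ and $i_j=\lfloor i/m^{j-1}\rfloor$. In stage $j$, the server sends the root of $x^{(j)}$. The client replies with a program $\Gamma_j$ for index $i_j$, and keeps the bit $\rho_j$. The server then computes the shorter database $x^{(j+1)}$.

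The last database $x^{(\ell)}$ has $\lceil N/m^{\ell-1}\rceil\le m$ bits, and the server sends all of it. The client outputs $x^{(\ell)}_{i_\ell}\oplus\rho_1\oplus\cdots\oplus\rho_{\ell-1}$.

**Correct and short.** By faithfulness, the output is $x_i$. There are $2\ell$ messages, and the server sends at most $m\ell$ bits. The bound on total communication follows from succinctness.

**Private.** Replace $\Gamma_1,\Gamma_2,\dots$ by uniform strings, one at a time. To justify replacing $\Gamma_j$, note that $x^{(j)}$ depends on neither the keys of stage $j$ nor any later keys. A blindness adversary can thus simulate the earlier stages, submit $(x^{(j)},i_j)$, and use the keys and program that it receives in stage $j$. It simulates the later stages with its own keys, since they do not use $\rho_j$. Once all programs are uniform, the server's view does not depend on $i$. This proves Part 1.

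**Maliciously private.** For Part 2, we force the server to fix each database before seeing its keys, using Kilian's (1992) method. We need two published results.

- *Merkle extraction* (Valiant, 2008; Ben-Sasson et al., 2016). A string can be committed to by a Merkle tree built from a random oracle, and any bit can be opened with communication polynomial in $n$ and the logarithm of the string's length. From the queries that an efficient committer made before sending the commitment, one can efficiently compute a string that agrees with all its later valid openings, except with negligible probability.
- *Proofs of proximity* (Ben-Sasson et al., 2006). For every constant $\theta>0$, there is a polynomial-time verifier that, given a circuit $C$, reads polylogarithmically many bits of an input $z$ and of a proof. If $C(z)=1$, then a polynomial-time computable proof makes it always accept. If $z$ differs from every satisfying input in more than a $\theta$ fraction of positions, it rejects every proof with probability at least $1/2$.

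Fix an efficient code $\mathrm{Enc}$ that can be efficiently decoded from a constant fraction $\theta$ of errors. Each stage now runs as follows, with separate oracles for the commitments.

The server commits to the encoding of its current database. Only then does the client send the stage's keys $K$. The server sends $d$, and commits to a proof of proximity for the statement "$z=\mathrm{Enc}(x')$ for some $x'$ with $\mathrm{Root}(K,x')=d$." This statement involves no oracle. The client runs $n$ independent verifications, and the server opens the requested bits. If all pass, the client sends her program. Otherwise she aborts.

Correctness and the communication bound are immediate. For privacy, use the same hybrids. In stage $j$, the blindness adversary simulates the commitment oracle, extracts the committed string $z$, and decodes it to $x^*$, taking any database if decoding fails. It submits $(x^*,i_j)$ and forwards the keys $K$ that it receives.

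If $d\ne\mathrm{Root}(K,x^*)$, then $z$ is more than $\theta$-far from every satisfying input. Applying extraction to both commitments, the client then aborts except with negligible probability. If $d=\mathrm{Root}(K,x^*)$ and the verifications pass, the adversary forwards the program that it received. This simulates the two neighboring hybrids up to negligible error. The decision to abort does not depend on $i$, so neither does the last hybrid. ∎

## Appendix C: Proof of Theorem 5.2

**Defining the oracle.** For each length $n$, choose independent uniformly random injections $G_n$ and $f_{n,k}$, for all strings $k$, from $\{0,1\}^n$ to $\{0,1\}^{n+w(n)}$. For $t,u\in\{0,1\}^n$, the oracle answers three kinds of queries:

$$\mathsf{Gen}(t)=G_n(t),\qquad \mathsf{Eval}(k,u)=f_{n,k}(u),\qquad \mathsf{Inv}(t,y)=f_{n,G_n(t)}^{-1}(y).$$

The last answer is $\bot$ if $y$ has no preimage. This implements a trapdoor function with stretch $w(n)$. It also contains a random oracle, since the values $f_{n,k}(0^n)$ are independent and uniform as $k$ ranges over strings longer than the keys.

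We assume that a party queries $\mathsf{Gen}(t)$ immediately before each query $\mathsf{Inv}(t,\cdot)$, which at most doubles its number of queries. After padding with dummy queries, a protocol is a fixed sequence of steps, each either a message or one query by one party.

**Lemma C.1.** *Let the database $x$ and the index $i$ be independent and uniform. Suppose that each party makes at most $q$ queries, all at lengths with stretch at least $w\ge1$. Suppose that the download is $c$, and that the client outputs $x_i$ with probability at least $1-\gamma$. For $\delta\in(0,1)$, set*

$$\varepsilon=\frac{\delta}{100q^2},\qquad M=\Big\lceil\frac{10q}{\varepsilon\delta}\Big\rceil,\qquad Q=2q+2M,\qquad \xi=\frac{4Q^2}{2^{w}},$$

*and assume that $\xi\le\delta/(100q)$. Then, from its view and at most $M$ further queries, the server can compute a database $\hat x$ such that:*

1. $\Pr[\hat x_i=x_i]\ge1-\gamma-\delta$.
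2. *There is a random list of databases, independent of $x$ and of expected size at most $(1+\delta)2^c$, that contains $\hat x$ with probability at least $1-\delta$.*

*Proof.* Let $r_S$ and $r_C$ be the coins of the server and the client.

**Entries and handles.** Each answer of the oracle is an *entry* for one of the injections $f$, where $f$ may be some $G_n$. A *positive* entry records that $f(u)=y$. It has an *input handle* $(f,u)$ and an *output handle* $(f,y)$. A *negative* entry records that $y$ is not in the image of $f$, and has only an output handle. An $\mathsf{Inv}$ query *presents* an output handle, and the other queries present an input handle.

A *table* is a set of entries, no two of which share a handle. Two true entries that share a handle are equal. Write $A$ and $B$ for the current tables of the server and the client.

For an injection with domain size $U$ and range size $R\ge 2^wU$, the probability that $a$ positive and $a'$ negative entries of a table are all true is

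$$\prod_{j<a}\frac1{R-j}\ \prod_{j<a'}\frac{R-U-j}{R-a-j}.$$

Give a positive entry weight $1/R$, and a negative entry weight $1-U/R$. If $a+a'\le Q$, each factor above is within a factor $e^{\pm4Q/R}$ of its weight. Hence:

$$\text{a table of at most }Q\text{ entries is true with probability }e^{\pm\xi}\text{ times the product of its weights.}\tag{2}$$

**Defining the eavesdropper.** Eve sees $r_S$ and the transcript, and maintains a table $Z$ of true entries. She can query the oracle. She can also *ask* the server about an output handle that is not a handle of $Z$. The server then returns its positive entry with that handle, if it has one, and otherwise says "no." Eve does not affect the protocol, so the server can simulate her afterward.

A handle is *exposed* if it belongs to an entry of $A$, or if the coming step is a server query that presents it. A handle is *heavy* if it is not a handle of $Z$ and, given Eve's view, it is exposed with probability greater than $\varepsilon$. Before each query step, and once more at the end, Eve repeatedly takes the first heavy handle and performs one *operation* on it, until none is left:

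- For an input handle, she makes the corresponding query.
- For an output handle of $G_n$, she asks the server about it.
- For an output handle $(f_{n,k},y)$, she first asks about $(G_n,k)$, unless $Z$ already contains a trapdoor for $k$ or $k$ has the wrong length. If she now has a trapdoor $t$ for $k$, she queries $\mathsf{Inv}(t,y)$. Otherwise she asks about $(f_{n,k},y)$.

She adds all entries obtained to $Z$. If she reaches $M$ operations in total, she *overflows* and stops for good. Thus she makes at most $M$ queries and $2M$ asks, and $|A\cup B\cup Z|\le Q$.

**Overflow is rare.** An operation on an exposed handle puts that handle into $Z$. Only the last case needs checking. If Eve obtains no trapdoor, then the server has no entry $G_n(t)=k$. It has therefore made no inverse query to $f_{n,k}$, and is not about to make one. So the exposed handle belongs to a positive entry of $A$, which Eve's ask returns.

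Each operation thus has conditional probability greater than $\varepsilon$ of adding to $Z$ a new one of the at most $q$ entries that the server ever obtains. The expected number of operations is at most $q/\varepsilon$. By Markov's inequality, Eve overflows with probability at most $\delta/10$.

**The parties are nearly independent.** Call the execution *clean* at a given moment if $A\cap B\subseteq Z$. Fix a view $e$ of Eve at a moment when no handle is heavy. Let $g>0$ be the probability of being clean given $e$. Let $\mu$ be the joint distribution of the server's state $\alpha=(x,A)$ and the client's state $\beta=(i,r_C,B)$, given $e$ and cleanness. We claim that

$$\mu\text{ is within statistical distance }4q\varepsilon/g+4\xi\text{ of the product of its marginals.}\tag{3}$$

Say that $\alpha$ *fits* $e$ if the server, run on $x$ and $r_S$ with the incoming messages of $e$ and the answers in $A$, obtains exactly $A$ and produces the outgoing messages and replies in $e$. Define this similarly for $\beta$. If both states fit $e$, then the probability of $(\alpha,\beta,e)$ equals the probability of the inputs and coins, times the probability that $A\cup B\cup Z$ is true.

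Draw $(\alpha,\beta)$ and $(\alpha',\beta')$ independently from $\mu$. Under $\mu$, each handle outside $Z$ is exposed with probability at most $\varepsilon/g$, and a client's table has at most $2q$ handles. Hence, except with probability $4q\varepsilon/g$, the tables $A\setminus Z$ and $B'\setminus Z$ share no handle, and neither do $A'\setminus Z$ and $B\setminus Z$.

In that case, $(\alpha,\beta')$ and $(\alpha',\beta)$ are also clean pairs that fit $e$. Exchanging $\beta$ and $\beta'$ preserves the product of all weights, so by (2) it changes the probability of the two pairs by a factor of at most $e^{4\xi}$. The exchange therefore moves the distribution of the two pairs by at most $4q\varepsilon/g+4\xi$. Looking at the first pair gives (3).

**The execution stays clean.** Cleanness can be lost only when a party presents a handle that belongs to the other party's table but not to $Z$. Fix a query step, and a view $e$ just before it in which Eve has not overflowed.

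Under the product of the marginals of $\mu$, the server presents such a handle with probability at most $2q\varepsilon/g$, and the client with probability at most $\varepsilon/g$. By (3), the probability given $e$ of being clean before the step but not after it is at most $6q\varepsilon+4\xi$. There are at most $2q$ query steps, and $2q(6q\varepsilon+4\xi)\le\delta/5$.

Thus, with probability at least $1-0.3\delta$, the execution is *good*: Eve does not overflow, and the execution is always clean.

**Eve predicts the client's record.** Given Eve's final view $e$, let $\hat x_j$ be the most likely value of $x_j$ conditioned on $e$ and cleanness, with a fixed default if this is undefined. Consider a final view without overflow.

Under the product of the marginals of $\mu$, the client's index and output are independent of $x$. Her output is then correct no more often than $\hat x_i$ is. Applying (3) twice,

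$$\Pr_\mu[\hat x_i=x_i]\ \ge\ \Pr_\mu[\text{the client outputs }x_i]-8q\varepsilon/g-8\xi .$$

Multiplying by $g$ and averaging over $e$ gives

$$\Pr[\hat x_i=x_i]\ \ge\ 1-\gamma-0.3\delta-8q\varepsilon-8\xi\ \ge\ 1-\gamma-\delta .$$

This is the first conclusion.

**Eve has few possible views.** Fix $r_S$, $r_C$, and $i$. For a string $z\in\{0,1\}^c$ and a set $J\subseteq\{1,\dots,2M\}$, define a *replay* that runs the client and Eve with the true oracle but without the server. The server's messages are read from $z$. Eve's $j$th ask is answered "no" if $j\notin J$, and by the true entry with that handle if $j\in J$.

The replay is *valid* if Eve's view remains one that is possible in the real experiment, and every ask in $J$ is reached, concerns a handle that is not yet a handle of $B\cup Z$, and returns a positive entry.

At each moment, a replay has seen the oracle only through $B\cup Z$. Given that table, a new output handle belongs to a positive entry with probability at most $U/(R-Q)\le2^{1-w}$. So a replay is valid with probability at most $2^{(1-w)|J|}$, and the expected number of valid replays is at most

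$$2^c\sum_J2^{(1-w)|J|}\ =\ 2^c\,(1+2^{1-w})^{2M}\ \le\ 2^ce^{\xi}\ \le\ (1+\delta)2^c .$$

Let the list consist of the databases $\hat x$ produced by the valid replays. It depends only on the oracle, $r_S$, $r_C$, and $i$, so it is independent of $x$.

In a good execution, every entry returned by an ask is a positive entry of $A\setminus Z$. By cleanness, it is not in $B$ at that moment. The real execution is therefore a valid replay, with $z$ the server's actual messages and $J$ the asks that returned an entry. This is the second conclusion. ∎

*Proof of Theorem 5.2.* Suppose that a construction as in Part 1 exists. Instantiate it with our oracle, and let $\lambda$ be the protocol's security parameter. Set $\delta=1/(100N)$.

Since $q$ and $N$ are polynomial in $\lambda$, the assumption on $\xi$ holds whenever $2^w\ge\lambda^C$, for a suitable constant $C$. Call a length $n$ *short* if $2^{w(n)}<\lambda^C$. We give the adversary the entire oracle at short lengths. For each fixing of that part, we regard it as built into the protocol and apply Lemma C.1 to the rest.

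**Violating privacy.** The list in the lemma is independent of $x$, which is uniform on $Nb\ge c+1$ bits. Hence, for all large $\lambda$,

$$\Pr[\hat x=x]\le\delta+\frac{1+\delta}2\le0.51,\qquad \Pr[\hat x_i\ne x_i]\le\gamma+\delta\le\frac1{50N}.$$

By Markov's inequality, the first probability exceeds $3/4$ for at most a $0.68$ fraction of oracles. The second exceeds $1/(8N)$ for at most a $0.16$ fraction. Consider an oracle among the remaining ones, which have measure at least $0.16$.

The adversary chooses $x$ and two indices $i_0,i_1$ independently and uniformly. It computes $\hat x$ from the server's view, and tests whether $\hat x_{i_1}\ne x_{i_1}$. If the client used $i_1$, this happens with probability at most $1/(8N)$. If she used $i_0$, then $i_1$ is independent of $(x,\hat x)$, and it happens with probability at least $1/(4N)$.

The advantage is thus at least $1/(8N)$. By Fatou's lemma, a set of oracles of measure at least $0.16$ admits this advantage for infinitely many $\lambda$.

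**The primitive remains secure.** On a challenge of length $n$, the reduction invokes the adversary only with $\lambda\le\mathrm{poly}(n)$. Since $w(n)=\omega(\log n)$, the length $n$ is not short for any such $\lambda$ once $n$ is large. The reduction and the adversary together therefore access the oracle at length $n$ through only $\mathrm{poly}(n)$ queries.

Given $k=G_n(t)$ and $f_{n,k}(u)$ for uniform $t$ and $u$, such an algorithm finds $t$ or $u$ with probability at most $\mathrm{poly}(n)/2^n$. By Markov's inequality and the Borel–Cantelli lemma, the reduction's success probability is negligible for almost every oracle. Some oracle thus makes the protocol non-private while the reduction fails, a contradiction. This proves Part 1.

**Encryption and oblivious transfer.** Take $w(n)=n$. A trapdoor function gives public-key encryption in a fully black-box way, using the hard-core bit of Goldreich and Levin (1989). Part 2 follows.

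For Part 3, use the protocol of Even et al. (1985), in the form given by Gertner et al. (2000). The receiver sends a real key and a uniform string of the same length, in an order set by her choice bit. The sender encrypts one message under each, which is possible because $\mathsf{Eval}$ accepts every $k$.

With $\mathrm{poly}(n)$ queries, a real key cannot be distinguished from a uniform string without querying its trapdoor. The signed advantage, averaged over oracles, is thus at most $\mathrm{poly}(n)/2^n$. This bound also applies to a distinguisher that first plays an independent copy of the game, and flips its answer if it lost that copy. Hence it bounds the mean *square* of the advantage, and the advantage is negligible for almost every oracle.

This protects the receiver's choice. It also shows that encryption under the uniform string is as secure as under a real key, which protects the sender's other message. The same adversary as above now contradicts the existence of a reduction. ∎
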